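\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\Upsilon}
\newcommand{\Ent}{\mathcal H}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\Pe}{\mathcal P_e}
\newcommand{\W}{\mathsf W}
\newcommand{\dU}{\mathsf d}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\sine}{\mathsf{sine}}
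\newcommand{\Airy}{\mathsf{Airy}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Infinite Dyson Brownian Motions are EVI Gradient Flows for Every $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki showed that, at inverse temperature $\beta=2$, the law of the infinite Dyson Brownian
motion in the bulk or at the soft edge satisfies the evolution variational inequality (EVI)
for the relative entropy. We prove this for every $\beta>0$, and show that the curvature
constant $K=0$ is optimal in all cases. The proof rests on a criterion which involves only
the reversible measure: log-concavity of its ordered labelling. For every $\beta>0$ we also
prove that the upper and lower Dirichlet forms of $\sine_\beta$ and of $\Airy_\beta$ coincide,
and that the associated process is the scaling limit of the finite Dyson Brownian motions.
Finally, an example shows that a weak limit of log-concave particle systems need not satisfy
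any curvature bound.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
If $H$ is convex on $\R^N$, the Fokker--Planck equation with invariant density $e^{-H}$ is the
Wasserstein gradient flow of the relative entropy, in the strong sense given by the evolution
variational inequality \cite{JKO,AGS08}. Suzuki \cite{Suz} extended this statement to infinite
particle systems. His criterion requires transition kernels on a set of configurations which
is saturated for the matching distance, and the convergence of finite-particle heat kernels
from each point of that set. He verified it for $\sine_2$ and $\Airy_2$ through their
determinantal structure, and left the case of general $\beta$ as an open problem.

We solve this problem for all $\beta>0$. This includes the range $\beta<1$, in which
particles can collide.

\subsection{Main results in particular cases}
Let $\U$ be the space of locally finite point measures on $\R$, with the vague topology. Let
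$\dU(\gamma,\eta)^2\in[0,\infty]$ be the infimum of $\sum|x_i-y_i|^2$ over all matchings of the
points of $\gamma$ with those of $\eta$. We write $\W$ for the $L^2$-transportation extended
distance on $\mathcal P(\U)$ built on $\dU$. Given $\mu\in\mathcal P(\U)$, let $\Ent_\mu$ be
the relative entropy, and put
\[
\Dom=\{\Ent_\mu<\infty\},\qquad
\Pe=\{\sigma:\W(\sigma,\nu)<\infty\text{ for some }\nu\in\Dom\}.
\]
The \emph{heat flow} is the $L^2(\mu)$-gradient flow of the Cheeger energy $\Ch$ of
$(\U,\dU,\mu)$.

The Dyson equations in the bulk and at the soft edge are
\begin{align}
dX^i_t&=dB^i_t+\frac\beta2\lim_{r\to\infty}\sum_{j\ne i,\ |X^i_t-X^j_t|<r}\frac{dt}{X^i_t-X^j_t},
\label{bulk}\\
dX^i_t&=dB^i_t+\frac\beta2\lim_{r\to\infty}\Bigl(\sum_{j\ne i,\ |X^j_t|<r}\frac1{X^i_t-X^j_t}
-\frac{2\sqrt r}\pi\Bigr)dt.\label{edge}
\end{align}
Take $\mu=\sine_\beta$ (of intensity one) for \eqref{bulk} and $\mu=\Airy_\beta$ for
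\eqref{edge}. The \emph{upper form} is the closure of $\frac12\int|\nabla w|^2d\mu$ on smooth
local functions. S.~Osada \cite[Thms.~2.2--2.5]{Osa} proved, for every $\beta>0$, that the
diffusion associated with this form is the unlabelled version of a weak solution of the
corresponding equation. For $\sigma\ll\mu$, let $\T_t\sigma$ be the law at time $2t$ of this
diffusion started from $\sigma$. The factor $2$ appears because the Brownian motions above are
standard, while the gradient flow of the entropy has principal part $\Delta$.

\begin{thmA}[$\EVI$]
Let $\beta>0$ and $\mu=\sine_\beta$ or $\Airy_\beta$. Then $\T_t$ has a unique
$\W$-continuous extension from the absolutely continuous elements of $\Pe$ to all of $\Pe$.
If $\nu\in\Dom$ and $\W(\sigma,\nu)<\infty$, then
\begin{itemize}
\item $\T_t\sigma\in\Dom$ and $\W(\T_t\sigma,\nu)<\infty$ for $t>0$, and
$\W(\T_t\sigma,\sigma)\to0$ as $t\downarrow0$;
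\item for every $t>0$,
\[
\frac12\frac{d^+}{dt}\W(\T_t\sigma,\nu)^2\le\Ent_\mu(\nu)-\Ent_\mu(\T_t\sigma).
\]
\end{itemize}
The space $(\U,\dU,\mu)$ is $\RCD(0,\infty)$, and it is not $\CD(K,\infty)$ for any $K>0$.
\end{thmA}

The next theorem says that the other usual constructions of the dynamics give the same flow.
Let $\mathbb W(\mu)$ be the space of all $w\in L^2(\mu)$ which are weakly differentiable in the
particle positions and satisfy $\int|\nabla w|^2d\mu<\infty$; see \S\ref{ss:B}.

\begin{thmB}[Identification]
Let $\beta>0$ and $\mu=\sine_\beta$ or $\Airy_\beta$.
\begin{enumerate}
\item[(a)] Smooth local functions are dense in $\mathbb W(\mu)$, and
$\Ch(w)=\frac12\int|\nabla w|^2d\mu$ with domain $\mathbb W(\mu)$. In particular, the upper
form, the Cheeger energy and the lower forms of \cite{Suz,SuzC,Osa} coincide.
\item[(b)] The unlabelled stationary $N$-particle Dyson Brownian motions of \S\ref{ss:fin}
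converge, in finite-dimensional distributions, to the stationary Markov process whose
semigroup is the heat flow.
\end{enumerate}
\end{thmB}

\subsection{Application}
At the edge, the limit in Theorem B(b) is the $\Airy_\beta$ line ensemble \cite{Lan,GXZ,HZ}, up
to reflection and the normalisation of time. This ensemble is therefore a reversible Markov
process whose semigroup is the gradient flow of the entropy.

Theorem A gives the contraction $\W(\T_t\sigma,\T_t\sigma')\le\W(\sigma,\sigma')$ on $\Pe$ and
the energy identity; see (F1) below. It also gives $\T_t\sigma\ll\mu$ for $\sigma\in\Pe$ and
$t>0$. Hence $\T_t\sigma$ inherits number rigidity from $\mu$ \cite{DHLM,GGLL}, and in the bulk
it inherits tail triviality \cite{AS}. These consequences were obtained for $\beta=2$ in
\cite{Suz}.

\subsection{The main result in full generality}
Let $I=\N_0$ or $I=\Z$, and $I_n=I\cap[-n,n]$. Let $X\subset\R^I$ be the set of non-decreasing
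sequences with $x_i\to\pm\infty$ as $i\to\pm\infty$ in $I$, and let
$\pi(x)=\sum_i\delta_{x_i}$.
\begin{itemize}
\item If $I=\N_0$, let $G$ be the trivial group and $D=X$.
\item If $I=\Z$, let $G$ be the group of index shifts and $D=\{x\in X:x_0\le0<x_1\}$.
\end{itemize}
The fibres of $\pi$ are the $G$-orbits, and $\pi|_D$ has a Borel inverse
$\mathsf s:\pi(X)\to D$. If $\mu(\pi(X))=1$, the \emph{lift} of $\mu$ is the $G$-invariant
measure
\[
m=\sum_{\theta\in G}\theta_\#\mathsf s_\#\mu .
\]
We call a measure on $\R^d$ \emph{$K$-log-concave} if it equals $e^{-V}\mathrm{vol}_A$, where $A$
is an affine subspace and $V-\frac K2|\cdot|^2$ is convex and lower semicontinuous on $A$.

\begin{ass}\label{ass}
Let $K\in\R$ and $\mu(\pi(X))=1$. The lift $m$ satisfies:
\begin{enumerate}
\item[(a)] its marginal $m_n$ on $\R^{I_n}$ is $K$-log-concave for every $n$;
\item[(b)] $\int e^{-|x_0|}dm<\infty$, and $\int_Dx_j^2\,dm<\infty$ for every $j\in I$.
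\end{enumerate}
\end{ass}

If $I=\N_0$ and $K=0$, then (a) says that the ordered points have a log-concave law. If $\mu$
is stationary of intensity one, then $m=dx_0\otimes q$, where $q$ is the Palm law of the gaps
$x_{i+1}-x_i$, and (a) with $K=0$ says that $q$ is log-concave. In both cases (b) is automatic,
because log-concave laws have all moments.

\begin{thm}\label{main}
Under Assumption \ref{ass}, the space $(\U,\dU,\mu)$ is $\RCD(K,\infty)$. Its heat flow extends
uniquely by $\W$-continuity from $\Dom$ to the $\W$-closure $\overline\Dom$. For
$\sigma\in\overline\Dom$, the resulting curve $(\sigma_t)_{t>0}$ lies in $\Dom$, tends to
$\sigma$ in $\W$ as $t\downarrow0$, and satisfies
\begin{equation}\tag{$\EVI_K$}\label{EVI}
\frac12\frac{d^+}{dt}\W(\sigma_t,\nu)^2+\frac K2\W(\sigma_t,\nu)^2
\le\Ent_\mu(\nu)-\Ent_\mu(\sigma_t),\qquad t>0,
\end{equation}
for every $\nu\in\Dom$ with $\W(\sigma,\nu)<\infty$.
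\end{thm}

Unlike \cite[Thm.~1.2]{Suz}, this theorem assumes no conditional absolute continuity, no
closability and nothing about heat kernels. On the other hand, it is confined to the line. One
might hope that it is enough for $\mu$ to be a limit of convex finite systems. This is false.

\begin{prop}\label{counter}
There are $\RCD(0,\infty)$ laws $\mu^N$ of finitely many particles on $\R$ which converge weakly
to a measure $\mu$, equivalent to the Poisson measure, such that $(\U,\dU,\mu)$ is not
$\CD(K,\infty)$ for any $K\in\R$.
\end{prop}

\subsection{Ideas for proofs}
(I) Under the ordered labelling, $\dU$ becomes the $\ell^2$ distance modulo $G$. We approximate
$m$ by its own marginals. Projections decrease both distance and entropy, so the EVI passes to
the limit on $\R^I$.

(II) In the bulk $m$ is infinite, and forgetting the labels increases the entropy. This is the
wrong direction for the EVI. We therefore choose a new lift at each time, and use only the
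infinitesimal form of the inequality.

(III) To compare this flow with the $N$-particle dynamics, we condition the $N$-particle
resolvent on a block of particles. A maximum principle bounds the gradient of the result
uniformly in the block. The Brascamp--Lieb inequality shows that conditioning almost commutes
with each fixed partial derivative.

\subsection{Comparison with literature}
The closest work is \cite{Suz}, which contains the EVI and the $\RCD$ property for $\beta=2$, and
the optimality of $K=0$ for $\sine_2$. For $\sine_\beta$, the paper \cite{SuzC} proves the
Bakry--\'Emery estimate for the lower form, and an EVI for a distance defined from that form in
place of $\W$. The equality of the upper and lower forms was obtained for the classical values
of $\beta$ by stochastic analysis \cite{KOT}; the general question is raised in \cite{Suz}. For
strong solutions of \eqref{bulk} with $\beta\ge1$, see \cite{Tsa}.

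Step (I) is close to the work of Ambrosio--Savar\'e--Zambotti \cite{ASZ}, and especially to that
of Suzuki--Yokota \cite{SY}, who prove that the EVI is stable under inverse limits of metric
probability spaces. For $I=\N_0$, Theorem \ref{main} is essentially their theorem combined with
Lemma \ref{match}. We give a proof which also covers infinite $m$. The log-concavity of ordered
$\beta$-ensembles and of their edge limit is known \cite{BKM}. Convexity of the log-gas in
ordered or gap coordinates is used in \cite{EHL,HM} to study the free energy per unit volume.
The maximum principle in (III) is the one behind the Helffer--Sj\"ostrand representation
\cite{HS}. The entropy estimate of \S\ref{ss:opt} is of Mermin--Wagner type; a version for
$\sine_\beta$ appears in \cite{AS}.

\section{Preliminaries}

\subsection{Gradient flows}
The space $(\U,\dU,\mu)$ is a Polish extended measure space in the sense of \cite{AGS14}. The
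distance $\W$ is complete and weakly lower semicontinuous, and optimal couplings exist; see
\cite[\S\S2--3]{Suz}. The space is $\CD(K,\infty)$ if any two elements of $\Dom$ at finite distance
are joined by a $\W$-geodesic along which $\Ent_\mu$ is $K$-convex. It is $\RCD(K,\infty)$ if,
in addition, $\Ch$ is quadratic. Put $\iota_t=\int_0^te^{Ks}ds$. The integrated form of
\eqref{EVI} is
\begin{equation}\label{int}
\frac{e^{Kt}}2\W(\sigma_t,\nu)^2-\frac12\W(\sigma,\nu)^2
\le\iota_t\bigl(\Ent(\nu)-\Ent(\sigma_t)\bigr).
\end{equation}
We use the following known facts.
\begin{enumerate}
\item[(F1)] \cite[Thm.~3.5]{MS} In a metric space, two continuous solutions of \eqref{EVI} for a
lower semicontinuous functional satisfy
$\W(\sigma_t,\sigma'_t)\le e^{-Kt}\W(\sigma_0,\sigma'_0)$. Each solution satisfies the energy
identity $-\frac d{dt}\Ent(\sigma_t)=|\dot\sigma_t|^2=|\mathsf D^-\Ent|^2(\sigma_t)$. We apply this
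within a class of measures at finite mutual distance.
\item[(F2)] \cite[Chs.~9, 11]{AGS08}, \cite{AGMR} A $K$-log-concave measure on $\R^d$, finite or
not, makes its support an $\RCD(K,\infty)$ space. Its heat flow is the symmetric Markov semigroup
of the relaxation of $\int|\nabla\varphi|^2$ from $C_c^\infty(\R^d)$. This flow preserves mass and
satisfies \eqref{int} for measures with finite second moment.
\item[(F3)] \cite[Thm.~9.3]{AGS14} In a $\CD(K,\infty)$ Polish extended probability space, let
$\rho\in L^2(\mu)$ be a probability density. Then the gradient flow of the entropy from $\rho\mu$,
in the sense of the energy identity, is unique and is given by the heat flow of $\rho$.
\end{enumerate}

\subsection{Log-concave measures}
Log-concavity of probability measures is preserved by linear maps and by weak limits \cite{Bor}.
Along a weakly convergent sequence of log-concave laws, all moments converge. If the laws and
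their limit have densities, then the densities converge in $L^1$, and locally uniformly in the
interior of the limiting support \cite{CS}. For a probability density $e^{-V}$ on an open convex
set with $\nabla^2V>0$, the Brascamp--Lieb inequality \cite{BL} reads
$\operatorname{Var}(g)\le\EE\ip{(\nabla^2V)^{-1}\nabla g}{\nabla g}$.

\subsection{Ordered labelling}
We give $\R^I$ the product topology and the extended distance $|x-y|=\|x-y\|_{\ell^2}$. Its
transportation distance is also denoted by $\W$. By compactness of the set of couplings,
$\W(\sigma,\nu)=\sup_n\W(\sigma_n,\nu_n)$, where $\sigma_n,\nu_n$ are the marginals on $\R^{I_n}$.
The map $\pi$ is $1$-Lipschitz.

\begin{lem}\label{match}
If $x\in X$ and $\dU(\pi x,\eta)<\infty$, then $\eta\in\pi(X)$ and
$\dU(\pi x,\eta)=\min\{|x-y|:y\in X,\ \pi y=\eta\}$. Consequently, if $\sigma(\pi(X))=1$ and
$\W(\sigma,\nu)<\infty$, there is $\tilde\nu\in\mathcal P(X)$ with $\pi_\#\tilde\nu=\nu$ and
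$\W(\mathsf s_\#\sigma,\tilde\nu)=\W(\sigma,\nu)$.
\end{lem}
\begin{proof}
Let $z\in\R^I$ enumerate $\eta$, with $|x-z|<\infty$. Then $z_i\to\pm\infty$ as $i\to\pm\infty$.
Sorting the block $z_{I_n}$ does not increase $|x-z|$. The $i$-th coordinate of the sorted block
is at most $a$ exactly when
\[
\#\{j\in I_n:j\ge0,\ z_j\le a\}-\#\{j\in I_n:j<0,\ z_j>a\}\ge i+1 .
\]
The left side is eventually constant in $n$, locally uniformly in $a$. So the sorted sequences
converge coordinatewise to some $y\in X$ with $\pi y=\eta$, and $|x-y|\le|x-z|$ by Fatou's lemma.
The minimum over the orbit of $y$ is attained, since $|x_0-y_k|\to\infty$ as $|k|\to\infty$. For
the last claim, push an optimal coupling forward by
$(\gamma,\eta)\mapsto(\mathsf s\gamma,\theta\mathsf s\eta)$, where $\theta$ is the first
minimiser in a fixed enumeration of $G$.
\end{proof}

\section{EVI gradient flows}
Throughout this section, Assumption \ref{ass} is in force.

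\subsection{The labelled semigroup}
Let $\Cyl_n$ consist of the smooth functions of $x_{I_n}$ which are bounded together with all
their derivatives and vanish for large $|x_0|$. Put $\Cyl=\bigcup_n\Cyl_n$. Let $E_n$ and $E$ be the
lower semicontinuous envelopes in $L^2(m)$ of $\int|\nabla\varphi|^2dm$, taken on $\Cyl_n$ and on
$\Cyl$ respectively. They are closed quadratic forms. The form $E_n$ is the one in (F2) for $m_n$;
let $P^n_t$ be its semigroup on $L^2(m_n)\subset L^2(m)$. The form $E$ is densely defined, and a
cut-off shows that it is $G$-invariant; let $P_t$ be its semigroup.

Let $\Pi_n$ be the conditional expectation given $x_{I_n}$. The forms $E_n$ decrease, and $E$ is
the envelope of their infimum. By monotone convergence of forms \cite[Thm.~3.2 and \S4]{Sim},
\begin{equation}\label{simon}
P_t^n\Pi_n\to P_t\quad\text{strongly in }L^2(m).
\end{equation}
In particular $P_t$ is sub-Markovian.

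Let $\tilde m=Z^{-1}e^{-|x_0|}m$ be normalised to a probability measure. Then
\begin{equation}\label{tilt}
\Ent_m(\nu)=\Ent_{\tilde m}(\nu)-\int|x_0|\,d\nu-\log Z\ \ge\ -\int|x_0|\,d\nu-\log Z .
\end{equation}
Hence $\Ent_m$ is lower semicontinuous along weakly convergent sequences for which
$\int x_0^2\,d\nu$ is bounded.

\begin{lem}\label{up}
The semigroup $P_t$ preserves mass. Let $\sigma=fm$ be a probability measure with $f$ bounded and
$\int x_j^2d\sigma<\infty$ for all $j$, and put $\sigma_t=(P_tf)m$. Then \eqref{int} holds with
$\Ent=\Ent_m$, whenever $\W(\sigma,\nu)<\infty$ and $\Ent_m(\nu)<\infty$.
\end{lem}
\begin{proof}
Put $\sigma^n_t=(P^n_t\Pi_nf)m$ and $W_n=\W((\sigma^n_t)_n,\nu_n)$. Projections decrease distance
and entropy, so (F2) gives
\begin{equation}\label{fn}
\frac{e^{Kt}}2W_n^2-\frac12\W(\sigma,\nu)^2\le\iota_t\bigl(\Ent_m(\nu)-\Ent_m(\sigma^n_t)\bigr).
\end{equation}
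By \eqref{tilt}, the right side is at most $C(1+W_n)$. So $W_n$ and $\int x_0^2\,d\sigma_t^n$ are
bounded in $n$, locally uniformly in $t\ge0$. The sets $\{|x_0|\le R\}$ have finite $m$-measure.
Together with \eqref{simon}, this shows that $\sigma^n_t\to\sigma_t$ in total variation. The choice
$\nu=\sigma$ is always allowed, so $\sigma_t$ has mass one, and by density $P_t$ preserves mass on
$L^1(m)$. Finally, $\W((\sigma_t)_k,\nu_k)\le\liminf_nW_n$ for every $k$, and
$\Ent_m(\sigma_t)\le\liminf_n\Ent_m(\sigma_t^n)$. Let $n\to\infty$ in \eqref{fn}.
\end{proof}

\subsection{Descent to the configuration space}
For $f\in L^1(m)$, put $\pi_*f(\gamma)=\sum_{x\in X,\,\pi x=\gamma}f(x)$. This is the
$\mu$-density of $\pi_\#(fm)$. Define
\[
T_t\rho=\pi_*P_t(\mathbf 1_D\,\rho\circ\pi),\qquad\rho\in L^1(\mu).
\]
Since $P_t$ commutes with $G$, we have $T_t\pi_*=\pi_*P_t$. Thus $T_t$ is a symmetric, positive,
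mass-preserving semigroup. By Scheff\'e's lemma, $P_t$ and $T_t$ are strongly continuous in $L^1$.
Symmetry gives $T_t1=1$, so $T_t$ preserves bounds on densities and decreases $\Ent_\mu$.

\begin{prop}\label{down}
Let $\sigma=\rho\mu$ and $\sigma_t=(T_t\rho)\mu$. If $\nu\in\Dom$ and $\W(\sigma,\nu)<\infty$, then
\eqref{int} holds with $\Ent=\Ent_\mu$.
\end{prop}
\begin{proof}
Suppose first that $\rho$ is bounded. The measure
$\tilde\sigma=\mathsf s_\#\sigma=(\mathbf 1_D\,\rho\circ\pi)m$ satisfies the hypotheses of Lemma
\ref{up}, and $\Ent_m(\tilde\sigma)=\Ent_\mu(\sigma)$. Take $\tilde\nu$ from Lemma \ref{match}. It
has an $m$-density $g$ with $\pi_*g=d\nu/d\mu$. Hence $g\le(d\nu/d\mu)\circ\pi$, and
$\Ent_m(\tilde\nu)\le\Ent_\mu(\nu)$. Since $\pi_\#\tilde\sigma_h=\sigma_h$, Lemma \ref{up} gives
\[
\frac{e^{Kh}}2\W(\sigma_h,\nu)^2-\frac12\W(\sigma,\nu)^2
\le\iota_h\bigl(\Ent_\mu(\nu)-\Ent_m(\tilde\sigma_h)\bigr).
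\]
In particular $\W(\sigma_h,\nu)<\infty$. As $h\downarrow0$, we have $\tilde\sigma_h\to\tilde\sigma$
with $\int x_0^2\,d\tilde\sigma_h$ bounded. Therefore
$\liminf_{h\downarrow0}\Ent_m(\tilde\sigma_h)\ge\Ent_\mu(\sigma)$.

Each $\sigma_s$ has a bounded density, so the same argument applies with $\sigma_s$ in place of
$\sigma$. It gives, for $0\le s\le t$,
\[
\frac{d^+}{ds}\,\frac{e^{Ks}}2\W(\sigma_s,\nu)^2
\le e^{Ks}\bigl(\Ent_\mu(\nu)-\Ent_\mu(\sigma_s)\bigr)
\le e^{Ks}\bigl(\Ent_\mu(\nu)-\Ent_\mu(\sigma_t)\bigr).
\]
The function $s\mapsto\W(\sigma_s,\nu)$ is lower semicontinuous. A lower semicontinuous function
whose upper right derivative is everywhere non-positive is non-increasing. We may therefore
integrate over $[0,t]$, which gives \eqref{int}.

For general $\rho$, restrict an optimal coupling to $\{(\gamma,\eta):\rho(\gamma)\le k\}$ and
normalise it. Its marginals $\sigma^k,\nu^k$ converge to $\sigma,\nu$ in total variation, and
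$\limsup_k\W(\sigma^k,\nu^k)\le\W(\sigma,\nu)$. By dominated convergence,
$\Ent_\mu(\nu^k)\to\Ent_\mu(\nu)$. So \eqref{int} passes to the limit by lower semicontinuity.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: the flow.} Let $\sigma\in\Pe$ with $\sigma\ll\mu$. By \eqref{int}, $\sigma_t\in\Dom$
for $t>0$. Applying \eqref{int} to the pair $(\sigma_t,\sigma_t)$ gives
\[
\W(\sigma_{t+h},\sigma_t)^2\le2e^{-Kh}\iota_h\Ent_\mu(\sigma_t).
\]
So the curve is continuous on $(0,\infty)$. Applying \eqref{int} to $(\sigma_t,\nu)$, dividing by
$h$ and letting $h\downarrow0$ gives \eqref{EVI}. Moreover, \eqref{int} gives
$\limsup_{t\downarrow0}\W(\sigma_t,\sigma)\le2\W(\sigma,\nu)$ for all $\nu\in\Dom$. Hence
$\sigma_t\to\sigma$ if $\sigma\in\overline\Dom$. By (F1), the map $\sigma\mapsto\sigma_t$ is
$e^{-Kt}$-Lipschitz on the absolutely continuous elements of $\overline\Dom$. It therefore extends
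to a semigroup on $\overline\Dom$. Inequality \eqref{int} and its consequences above persist by
lower semicontinuity.

\emph{Step 2: two absolutely continuous measures $\nu^0,\nu^1$ at finite distance have an
absolutely continuous midpoint.} Split an optimal coupling into countably many pieces whose
marginals have bounded densities. Midpoints of the pieces add up to a midpoint, so we may assume
that both densities are bounded. Lift the pair by Lemma \ref{match}. The lifts have bounded
$m$-densities, and all their coordinates have second moments. By (F2), their marginals on
$\R^{I_n}$ have midpoints $f_nm_n$ whose entropies are bounded above uniformly in $n$. By
\eqref{tilt}, $\Ent_{\tilde m}(f_nm)$ is bounded. So $f_nm$ has a weak limit point which is
absolutely continuous. This limit is a midpoint of the lifts, and its image under $\pi$ is the
required midpoint.

\emph{Step 3: $\CD(K,\infty)$.} We follow Daneri--Savar\'e \cite{DS}. Let $\nu^0,\nu^1\in\Dom$ be at
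distance $\ell<\infty$, and let $\lambda$ be a midpoint from Step 2. Average \eqref{int} over the
pairs $(\lambda,\nu^0)$ and $(\lambda,\nu^1)$, and use
$\W(\lambda_t,\nu^0)^2+\W(\lambda_t,\nu^1)^2\ge\ell^2/2$. This gives
\[
\Ent_\mu(\lambda_t)\le\tfrac12\Ent_\mu(\nu^0)+\tfrac12\Ent_\mu(\nu^1)-\tfrac K8\ell^2 .
\]
Letting $t\downarrow0$ gives the same bound for $\lambda$. Dyadic iteration and completeness yield
a geodesic along which $\Ent_\mu$ is $K$-convex.

\emph{Step 4: the heat flow.} By (F1) and (F3), $T_t$ agrees with the heat flow on bounded
probability densities. Both semigroups commute with positive scalings and with the addition of
constants, and both are continuous on $L^2(\mu)$. So they agree on $L^2(\mu)$. The heat flow is
thus linear, and $\Ch$ is quadratic. \qed

\section{Verification of the main assumption for $\sine_\beta$ and $\Airy_\beta$}

\subsection{The finite systems}\label{ss:fin}
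Reflection is an isometry of $\U$, so from now on we replace $\Airy_\beta$ by its mirror image. For
an interval $I^N\subset I$ of $N$ indices, let
\[
m^N=c_Ne^{-H_N}dx\ \text{ on }\R^{I^N},\qquad
H_N(x)=\sum_{i<j}\phi_N(x_j-x_i)+\sum_iU_N(x_i).
\]
The data are as follows, with $\phi_N=+\infty$ outside the stated interval.
\begin{itemize}
\item \emph{Bulk.} Here $I=\Z$, $I^N=\Z\cap[-N/2,N/2)$, $U_N=0$ and
$\phi_N(s)=-\beta\log\sin(\pi s/N)$ on $(0,N)$. We normalise so that $m^N=dx_0\otimes q^N$, where
$q^N$ is a probability law for the gaps. We extend sequences by $x_{j+N}=x_j+N$ and put
$|s|_N=\operatorname{dist}(s,N\Z)$. Then $\pi_\#(m^N|_D)$ is the periodised circular
$\beta$-ensemble, which converges to $\sine_\beta$ \cite{KS,VV}.
\item \emph{Edge.} Here $I=\N_0$, $I^N=\{0,\dots,N-1\}$, $\phi_N(s)=-\beta\log s$ on $(0,\infty)$,
and $U_N(s)=\frac\beta{4a}(s-2a^2)^2$ with $a=N^{1/3}$. We normalise $m^N$ to a probability measure
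and put $|s|_N=|s|$. By \cite[Thm.~1.1]{RRV}, its marginals converge to those of $m$, the law of the
ordered eigenvalues of the stochastic Airy operator. These eigenvalues are simple, and
$x_j/j^{2/3}$ converges almost surely to a positive constant \cite{RRV,Vir}.
\end{itemize}
In both cases $H_N$ is convex, and $0<\phi_N''(s)\le C|s|_N^{-2}$. We write $\EE_N$ for expectation
under $q^N$ in the bulk and under $m^N$ at the edge.

The \emph{$N$-particle Dyson Brownian motion} $dX=\sqrt2\,dB-\nabla H_N(X)\,dt$ is the diffusion
associated with the closure of $\int|\nabla\varphi|^2dm^N$ on $C_c^\infty(\R^{I^N})$. We start it
from $m^N|_D$ in the bulk and from $m^N$ at the edge. Its unlabelled version is then stationary.

\begin{prop}\label{lc}
For every $\beta>0$, both $\sine_\beta$ and $\Airy_\beta$ satisfy Assumption \ref{ass} with $K=0$. The
lift $m$ is carried by the set $X^\circ$ of strictly increasing sequences in $X$. Moreover,
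$\int F\,dm^N\to\int F\,dm$ for every bounded continuous $F$ which depends on finitely many
coordinates and vanishes for large $|x_0|$.
\end{prop}
\begin{proof}
At the edge, the marginals of $m$ are weak limits of log-concave laws, and the claims follow.

In the bulk, the law $q^N$ of the periodic gap sequence is log-concave and shift-invariant, and each
gap has mean one. Any weak limit point $q$ has the same three properties. A log-concave law on $\R$
which has an atom is a Dirac mass, so the gaps are $q$-almost surely positive. By the ergodic
theorem, $m'=dx_0\otimes q$ is a $G$-invariant measure on $X^\circ$. We have $m'(D)=1$, and the sets
$\{x_0=0\}$ and $\{x_1=0\}$ are $m'$-null. So $m^N|_D\to m'|_D$ weakly along the subsequence. Since
$\pi$ is continuous on $X$, we get $\pi_\#(m'|_D)=\sine_\beta$. Hence $m'=m$, and the whole sequence
converges.
\end{proof}

\begin{rem}
The bulk argument uses only convexity and rotation invariance. Theorem \ref{main} therefore applies
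to every limit point of circular gases of unit density whose pair potential is convex on $(0,N)$.
This includes the circular Riesz gases.
\end{rem}

\subsection{The influence of distant particles}
For $L\ge1$, put
\[
Q_L=\sum_{j\in I^N}(|x_j-x_0|_N+L)^{-2}.
\]

\begin{lem}\label{tail}
There is $C=C(\beta)$ such that $\limsup_N\EE_NQ_L\le CL^{-1/2}$. At the edge, we also have
$\limsup_N\EE_NQ_L^2\le C/L$ for $L\ge2$.
\end{lem}
\begin{proof}
\emph{Bulk.} By \cite[Thm.~1]{NV}, the number of points of the circular ensemble in an interval of
unit length has a second moment bounded uniformly in $N$. The quantity $\EE_NQ_L$ is the mean of
$\sum_{x\in[0,1)}\sum_y(|x-y|_N+L)^{-2}$, where $x$ and $y$ run over the points on $\R/N\Z$. By the
Cauchy--Schwarz inequality, it is at most $C\sum_{k\in\Z}(|k|+L)^{-2}\le C/L$.

\emph{Edge.} We use a loop equation at a point which moves with the first particle. Put
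\[
v_j=\frac1{x_j-x_0+L},\qquad S_L=\sum_jv_j,\qquad b=a+\frac{L-x_0}{2a},\qquad w_L=b-S_L .
\]
The density of $m^N$ vanishes on the boundary of its support and belongs to $W^{1,1}(\R^N)$. Hence
$\EE_N[v\cdot\nabla H_N]=\EE_N\operatorname{div}v$. Here
$\operatorname{div}v=-\sum_{j\ge1}v_j^2\le0$. Using $(v_i-v_j)/(x_i-x_j)=-v_iv_j$, we find
\[
v\cdot\nabla H_N=\tfrac\beta2\bigl(S_L^2-Q_L+a^2-2bS_L\bigr)
=\tfrac\beta2\bigl(w_L^2-(b^2-a^2)-Q_L\bigr).
\]
We have $b^2-a^2=L-x_0+(L-x_0)^2/(4a^2)$, and the moments of $x_0$ are bounded in $N$. So for
$a^2\ge L$,
\begin{equation}\label{w1}
\EE_Nw_L^2\le CL+\EE_NQ_L .
\end{equation}
Next, $\EE_N\partial_0H_N=0$ gives $\EE_N\sum_{j\ge1}(x_j-x_0)^{-1}=a-\EE_Nx_0/(2a)\le\EE_Nb$. Since
$Lv_j^2\le(x_j-x_0)^{-1}-v_j$ for $j\ge1$, and $v_0=1/L$, we obtain
\begin{equation}\label{w2}
L\,\EE_NQ_L\le\EE_Nw_L+2/L .
\end{equation}
Together, \eqref{w1} and \eqref{w2} give $\EE_NQ_L\le CL^{-1/2}$ and $\EE_Nw_L^2\le CL$. The second
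claim follows from $\frac L2Q_L\le S_{L/2}-S_L\le w_L-w_{L/2}$.
\end{proof}

\subsection{Conditional laws and the density of the entropy domain}
For a finite interval $J\subset I$, the \emph{$J$-cell} of $x\in X^\circ$ is the open convex set
$\{y\in\R^J:(y,x_{J^c})\in X^\circ\}$. Conditional absolute continuity is known \cite{DHLM,Osa}. We
also need positivity and log-concavity.

\begin{prop}\label{cond}
Under $m$, the conditional law of $x_J$ given $x_{J^c}$ has, almost everywhere, a log-concave
density which is continuous and positive on the $J$-cell.
\end{prop}
\begin{proof}
We first prove that, for Borel sets $A\subset X^\circ$ and $h\in\R^J$,
\begin{equation}\label{qi}
m(A)=0\quad\Longrightarrow\quad m(A-h)=0 .
\end{equation}
Fix $i\in I$, $s\ne0$ and $R>0$. Let $O$ be the open set on which $|x_0|,|x_i|<R$ and the gaps adjacent
to $x_i$ exceed $2|s|$. For $x\in O$ and $|t|\le|s|$, we have
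$\partial_i^2H_N(x+te_i)\le CQ_1(x)$, with $C$ independent of $N$. So on $O$,
\[
H_N(x+se_i)-H_N(x)\le\bigl[H_N(x)-H_N(x-se_i)\bigr]+CQ_1(x).
\]
The part of $O$ where the bracket exceeds $M$ has $m^N$-measure at most
$e^{-M}m^N(O-se_i)\le Ce^{-M}$. By Lemma \ref{tail}, the part where the last term exceeds $M$ has
measure at most $C/M$. Thus, for $0\le F\le1$,
\[
\int_OF(x+se_i)\,dm^N\le e^{2M}\int F\,dm^N+C/M .
\]
By Proposition \ref{lc}, the same inequality holds for $m$, first for the test functions there and
then for all Borel $F$. Letting $M\to\infty$, we see that $m(A)=0$ implies $m(O\cap(A-se_i))=0$.

If $x$ and $x+h$ lie in $X^\circ$, then for large $k$ we can pass from $x$ to $x+h$ by $k$ rounds of
the steps $h_ie_i/k$, each step starting in a set of the form $O$. This covers
$X^\circ\cap(A-h)$ by countably many null sets, and proves \eqref{qi}.

Let $\ell$ be the product of Lebesgue measure on $\R^J$ with the marginal of $m$ on $\R^{J^c}$. By
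Fubini's theorem, $\ell(A)=\int m(A-h)\,dh$. So $m(A)=0$ implies $\ell(A)=0$. Conversely, if
$\ell(A)=0$, then $m(A-h)=0$ along a sequence $h\to0$. By \eqref{qi}, the sets $A\cap(X^\circ+h)$ are
$m$-null, and they cover $A$. Thus $m$ and $\ell$ are equivalent on $X^\circ$.

Finally, the conditional laws of $x_J$ given $x_{I_n\setminus J}$ are log-concave. By martingale
convergence, they converge weakly to the conditional law given $x_{J^c}$, which is therefore
log-concave. A log-concave density which is positive almost everywhere on an open convex set is
continuous and positive there.
\end{proof}

\begin{cor}\label{dense}
For $\mu=\sine_\beta$ or $\Airy_\beta$, we have $\overline\Dom=\Pe$.
\end{cor}
\begin{proof}
Let $\nu\in\Dom$ and $\W(\sigma,\nu)<\infty$. By Lemma \ref{match}, there are random $x,y\in X$ with
$\pi x\sim\sigma$, $y\sim\mathsf s_\#\nu$ and $\EE|x-y|^2<\infty$. Let $\xi$ be an independent
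standard Gaussian vector in $\R^{I_n}$. Let $\sigma'$ be the law of
$\pi(x_{I_n}+\varepsilon\xi,y_{I_n^c})$. Then $\W(\sigma',\sigma)$ is small if $n$ is large and then
$\varepsilon$ is small.

We claim that $\sigma'\ll\mu$. Let $\mu(A)=0$ and $p>n$, and read $y_{-p-1}=-\infty$ at the edge. By
Proposition \ref{cond} with $J=I_p$ and Fubini's theorem, for $m$-almost every $y$ the set
\[
\{z\in(y_{-p-1},y_{p+1})^{I_n}:\pi(z,y_{I_n^c})\in A\}
\]
is Lebesgue-null. Letting $p\to\infty$ gives $\sigma'(A)=0$.

Write $\sigma'=\rho\mu$, and let $(\gamma,\eta)$ be an optimal coupling of $\sigma'$ and $\nu$.
Replace $\gamma$ by $\eta$ on the event $\{\rho(\gamma)>k\}$. The new law has density at most
$k+d\nu/d\mu$, so it lies in $\Dom$. It converges to $\sigma'$ in $\W$ as $k\to\infty$.
\end{proof}

\section{Identification of the Dirichlet forms and of the dynamics}
Let $\mu=\sine_\beta$ or $\Airy_\beta$. Let $W^{1,2}(m)$ be the space of $w\in L^2(m)$ which belong to
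$W^{1,2}_{\rm loc}$ on almost every $J$-cell, for every $J$, and satisfy
$|\nabla w|^2=\sum_i|\partial_iw|^2\in L^1(m)$. By Proposition \ref{cond}, it is a Hilbert space for
\[
(w,w')_E=\ip w{w'}+\ip{\nabla w}{\nabla w'} .
\]
The domain of $E$ is therefore the closure of $\Cyl$ in $W^{1,2}(m)$. By cutting off and mollifying,
this closure contains every bounded Lipschitz element of $W^{1,2}(m)$ which depends on finitely many
coordinates.

Fix $f\in\Cyl$. Let $u_*$ be the $1$-resolvent of $E$ applied to $f$, and put $A=\ip f{u_*}$. A
subscript $N$ will refer to $L^2(m^N)$. For an interval $J\subset I^N$, put
\[
A_N^J=\sup\bigl\{2\ip f\varphi_N-\|\varphi\|_N^2-\|\nabla_J\varphi\|_N^2:
\varphi\in C_c^\infty(\R^{I^N})\bigr\}.
\]
A cut-off shows that the elements of $\Cyl$ which depend only on $x_{I^N}$ are admissible in this
supremum.

\subsection{A maximum principle}
\begin{lem}\label{max}
There is $C=C(f)$ with the following property. For all large $N$ and all intervals $J\subset I^N$,
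there is a function $u$ on $\R^{I^N}$ such that:
\begin{enumerate}
\item[(i)] $A_N^J\le\ip fu_N$, and $\ip u\varphi_N+\ip{\nabla_Ju}{\nabla_J\varphi}_N=\ip f\varphi_N$
for all $\varphi\in\Cyl$ depending only on $x_{I^N}$;
\item[(ii)] if $I_n\subsetneq I^N$ and $\bar u$ is the $m^N$-conditional expectation of $u$ given
$x_{I_n}$, then $u$ and $\bar u$ are bounded by $C$ and are $C$-Lipschitz, and
$\|\bar u\|_N+\|\nabla\bar u\|_N\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
Multiply $\phi_N''$ by compactly supported smooth cut-offs which increase to $1$ on the domain of
$\phi_N$. Integrate twice, matching the value and slope of $\phi_N$ at $N/2$. This gives smooth
convex functions on $\R$ which have bounded second derivative and increase to $\phi_N$. Let
$H^\varepsilon\uparrow H_N$ be the corresponding Hamiltonians. The measures
$m^\varepsilon=c_Ne^{-H^\varepsilon}dx$ are finite on each set $\{|x_0|\le R\}$, and they decrease to
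$m^N$.

For $B\subset I^N$, let $P^B_t$ be the $m^\varepsilon$-symmetric semigroup in which
$dX_j=\sqrt2\,dB_j-\partial_jH^\varepsilon(X)\,dt$ for $j\in B$, while the other coordinates are
frozen. The Jacobian matrix of this stochastic flow solves
\[
\dot M=-\mathbf 1_B\nabla^2H^\varepsilon(X)\,M,\qquad M_0=\mathrm{Id}.
\]
The matrix $-\mathbf 1_B\nabla^2H^\varepsilon$ has non-negative off-diagonal entries and non-positive
row sums. So $M_t$ has non-negative entries and row sums at most one. Writing $|\cdot|_1$ for the
$\ell^1$ norm, we get
\begin{equation}\label{l1}
|\nabla P^B_tg|_1\le P^B_t|\nabla g|_1,\qquad g\in C^1_b .
\end{equation}
Here the gradients include the frozen coordinates.

Put $u^\varepsilon=\int_0^\infty e^{-t}P_t^Jf\,dt$. It satisfies the equation in (i) for the measure
$m^\varepsilon$, and $\int fu^\varepsilon dm^\varepsilon$ equals the corresponding supremum. By
\eqref{l1}, the norms of $u^\varepsilon$ and $|\nabla u^\varepsilon|_1$ in $L^\infty$ and in
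$L^2(m^\varepsilon)$ are at most those of $f$ and $|\nabla f|_1$.

Now take $B=I^N\setminus I_n$. The moving coordinates then form a non-degenerate diffusion with an
invariant probability measure. So, as $t\to\infty$, the function $P^B_tg$ converges pointwise to the
conditional expectation $\bar g$ given $x_{I_n}$, for every bounded continuous $g$. Integrating
\eqref{l1} along segments and letting $t\to\infty$, we get
$|\nabla\bar u^\varepsilon|_1\le\overline{|\nabla u^\varepsilon|_1}$. Thus $\bar u^\varepsilon$ obeys
the same bounds as $u^\varepsilon$.

Let $u$ be a locally uniform limit point of $u^\varepsilon$. The gradients converge weakly$^*$ in
$L^\infty$. Also $\bar u^\varepsilon\to\bar u$ wherever the marginal density of $m^N$ is positive. So
(i) and (ii) follow by dominated convergence and weak lower semicontinuity.
\end{proof}

\subsection{Convergence of the resolvents}
\begin{prop}\label{res}
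For every $\delta>0$ there is $k$ such that $\limsup_NA_N^{J_N}\le A+C\delta$ whenever
$I_k\subset J_N\subset I^N$. The constant $C$ depends only on $f$.
\end{prop}
\begin{proof}
Choose $k$ and $\varphi\in C_c^\infty(\R^{I_k})$ such that $f\in\Cyl_k$ and
$\|u_*-\varphi\|_E\le\delta$. Choose $R$ so that $\varphi$ is supported in
$\Sigma=\{|x_i|\le R\text{ for }i\in I_k\}$. Fix $L\ge1$ and $n>k$. Take $u$ and $\bar u$ from Lemma
\ref{max} with $J=J_N$; a bar always denotes conditioning on $x_{I_n}$. For $i\in I_k$, put
\[
r_i=\partial_i\bar u-\overline{\partial_iu}=-\operatorname{Cov}(u,\partial_iH_N\mid x_{I_n}).
\]
The second equality follows by differentiating under the integral. This is legitimate because the
neighbours of $x_i$ belong to $x_{I_n}$. By Lemma \ref{max}, $|r_i|\le C$.

For $j\notin I_n$, put $c_j=\phi_N''(|x_j-x_i|)$. Then $\partial_j\partial_iH_N=-c_j$, and the Hessian
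of $H_N$ in the variables $(x_j)_{j\notin I_n}$ is at least $\operatorname{diag}(c_j)$. By the
Brascamp--Lieb inequality,
\[
r_i^2\le C\operatorname{Var}(\partial_iH_N\mid x_{I_n})\le C\sum_{j\notin I_n}\overline{c_j}.
\]
Let $\Omega=\{x_n>3R+L,\ x_{-n}<-3R-L\}$, where the second condition is omitted at the edge. On
$\Sigma\cap\Omega$ and for $j\notin I_n$, we have $|x_j-x_0|_N+L\le2|x_j-x_i|_N$. So
$r_i^2\le C\,\overline{Q_L}$ there. Lemma \ref{tail} and Proposition \ref{lc} give
\begin{equation}\label{err}
\limsup_N|\ip{\nabla\varphi}r_N|\le C_\varphi\bigl(L^{-1/4}+m(\Sigma\setminus\Omega)\bigr).
\end{equation}
Choose $L$, and then $n$, so that the right side is at most $\delta$.

Pass to a subsequence along which $A_N^{J_N}$ tends to its upper limit and $\bar u$ converges locally
uniformly, on the open chamber of $\R^{I_n}$, to a bounded Lipschitz function $w$. The marginal
densities of $m^N$ on $\R^{I_n}$ converge to that of $m$, locally uniformly in the chamber and in $L^1$
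on sets where $x_0$ is bounded. Hence $\|w\|_E\le C$, and $w$ lies in the domain of $E$. Lemma
\ref{max}(i) gives
\[
\lim_NA_N^{J_N}\le\lim_N\ip f{\bar u}_N=\ip fw=(u_*,w)_E\le(\varphi,w)_E+C\delta .
\]
Since $\varphi$ depends only on $x_{I_k}$, Lemma \ref{max}(i) and \eqref{err} also give
\[
(\varphi,w)_E=\lim_N\bigl(\ip\varphi u_N+\ip{\nabla\varphi}{\nabla u}_N+\ip{\nabla\varphi}r_N\bigr)
\le\ip f\varphi+\delta\le A+C\delta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem B}\label{ss:B}
\emph{Part (b).} Following \cite{KuS}, write $u_N\to u$ if $\|u_N-\varphi\|_N\to\|u-\varphi\|$ for all
$\varphi\in\Cyl$. Let $R_N$ be the $1$-resolvent of the $N$-particle semigroup $P^{(N)}_t$. For
$\varphi\in\Cyl$,
\[
\|R_Nf-\varphi\|_N^2+\|\nabla(R_Nf-\varphi)\|_N^2
=A_N^{I^N}-2\ip f\varphi_N+\|\varphi\|_N^2+\|\nabla\varphi\|_N^2 .
\]
By Proposition \ref{res}, the upper limit of the right side is at most $\|u_*-\varphi\|_E^2$, which
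can be made arbitrarily small. Hence $R_Nf\to u_*$.

The operators $R_N$ are contractions, so they map convergent sequences to convergent sequences, with
the expected limit. The same holds for polynomials in $R_N$ and, by the Weierstrass theorem, for
$P_t^{(N)}$. Multiplication by an element of $\Cyl$ also preserves convergence, and
$\mathbf 1_D\to\mathbf 1_D$, where $\mathbf 1_D=1$ at the edge. Thus, for $F_0,\dots,F_l\in\Cyl$,
\[
\ip{\mathbf 1_DF_0}{P^{(N)}_{t_1}(F_1\cdots P^{(N)}_{t_l}F_l)}_N
\longrightarrow\ip{\mathbf 1_DF_0}{P_{t_1}(F_1\cdots P_{t_l}F_l)} .
\]
Since $P_t$ preserves mass, the right side defines probability laws on powers of $X$. So the labelled
processes converge in finite-dimensional distributions. Coordinatewise convergence of ordered
sequences to a point of $X$ implies vague convergence of the configurations. Finally,
$P_t(\rho\circ\pi)=(T_t\rho)\circ\pi$, and $T_t$ is the heat flow. This proves (b).

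\smallskip
\emph{Part (a), Step 1: the domain of $E$ is $W^{1,2}(m)$.} Let $J=I_k$. Consider a cell with
conditional density $p$, and place the origin at a point of the cell. By log-concavity,
$p(ty)\ge c\,p(y)$ for $t\in[0,1]$. So truncation, cut-off, dilation and mollification show that
$C_c^\infty(\R^J)$ is dense in the weighted Sobolev space of the cell.

It follows that every $w\in W^{1,2}(m)$ is a limit of elements of $\Cyl$ in the norm
$(\|w\|^2+\|\nabla_Jw\|^2)^{1/2}$. Indeed, suppose that a function is orthogonal, for this norm, to all
products $\psi(x_J)h(x_{I_n\setminus J})$ of test functions. Then on almost every cell it is
orthogonal to a countable dense family of functions $\psi$, and so it vanishes. Therefore
\[
2\ip fw-\|w\|_E^2\le2\ip fw-\|w\|^2-\|\nabla_Jw\|^2\le\liminf_NA_N^J .
\]
By Proposition \ref{res}, the left side is at most $A=2\ip f{u_*}-\|u_*\|_E^2$. So $u_*$ maximises it
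over $W^{1,2}(m)$, which means that $(u_*,w)_E=\ip fw$ for all $w\in W^{1,2}(m)$. If $w$ is orthogonal
to the domain of $E$, then $\ip fw=0$ for all $f\in\Cyl$, and so $w=0$.

\emph{Step 2: the unlabelled space.} We define $\mathbb W(\mu)$ as the Hilbert space of
$w\in L^2(\mu)$ such that $w\circ\pi$ belongs to $W^{1,2}_{\rm loc}$ on almost every cell and
\[
\int|\nabla w|^2d\mu:=\int_D|\nabla(w\circ\pi)|^2dm<\infty .
\]
We claim that every bounded $w\in\mathbb W(\mu)$ has finite Cheeger energy. Write $w$ also for
$w\circ\pi$. Put $\chi=1$ at the edge and $\chi=(1-x_0^+)^+(1-x_1^-)^+$ in the bulk. Then $\chi=1$ on
$D$, and the support of $\chi$ has $m$-measure at most $3$. So $\chi$ and $\chi w$ lie in
$W^{1,2}(m)$, which is the domain of $E$.

Let $p_t$ be the measure on $X\times X$ with $\int g(x)g'(y)\,dp_t=\ip g{P_tg'}$. We have
\[
\chi(x)\bigl(w(x)-w(y)\bigr)=(\chi w)(x)-(\chi w)(y)+w(y)\bigl(\chi(y)-\chi(x)\bigr).
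\]
Consequently,
\[
\int w\,(w-T_tw)\,d\mu=\frac12\int\mathbf 1_D(x)\bigl(w(x)-w(y)\bigr)^2dp_t
\le2t\bigl(E(\chi w)+\|w\|_\infty^2E(\chi)\bigr).
\]
Since $T_t$ is the semigroup of the form $2\Ch$, the claim follows.

\emph{Step 3: local functions.} Condition $\mu$ on the configuration outside $(-r,r)$ and on the
number of points inside. By Proposition \ref{cond}, the ordered interior points have a density which
is continuous and positive on the open simplex. So these conditional laws are absolutely continuous,
and their gradient forms are closable. These are the hypotheses of \cite[Thm.~4.1]{Suz}. That theorem
states that $\Ch$ is the closure of $\frac12\int|\nabla w|^2d\mu$ on a class of functions which are
bounded, local, vaguely continuous and $\dU$-Lipschitz. The domain of $\Ch$ is therefore a closed
subspace of $\mathbb W(\mu)$. By Step 2 and truncation, it is all of $\mathbb W(\mu)$.

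For $w$ in that class, put
$w_\varepsilon(\sum\delta_{x_i})=\EE\,w(\sum\delta_{x_i+\varepsilon\xi_i})$, where the $\xi_i$ are
independent with a common smooth, compactly supported density. The function $w_\varepsilon$ is smooth
and local, and its Lipschitz constant is at most that of $w$. Also $w_\varepsilon\to w$ boundedly and
pointwise, and hence weakly in $\mathbb W(\mu)$. So smooth local functions are dense.

The lower forms extend the upper form. Their elements are limits, in the energy of the particles in
any bounded interval, of functions which are Lipschitz or smooth in these particles. By Proposition
\ref{cond}, they lie in $\mathbb W(\mu)$. So all these forms coincide. \qed

\section{Optimality}

\subsection{The curvature constant}\label{ss:opt}
\begin{prop}\label{sharp}
For $\mu=\sine_\beta$ or $\Airy_\beta$ and $K>0$, the space $(\U,\dU,\mu)$ is not $\CD(K,\infty)$.
\end{prop}
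\begin{proof}
Since $\Ent_\mu\ge0=\Ent_\mu(\mu)$, the condition $\CD(K,\infty)$ implies
\begin{equation}\label{tal}
K\,\W(\mu,\nu)^2\le2\Ent_\mu(\nu)\quad\text{whenever }\W(\mu,\nu)<\infty .
\end{equation}
Fix $\psi_1\in C_c^\infty(-2,2)$ with $\psi_1'=1$ on $[-1,1]$. Put $\psi=L\psi_1(\cdot/L)$ and
$h=\psi'$, with $L$ so large that $|h'|\le\frac12$. Move each point $x_j$ by $v_j=h(x_j-o)$, where $o=0$
in the bulk and $o=x_0$ at the edge. This map preserves the order of the points. Let $\nu$ be the image
of $\mu$.

\emph{Entropy.} Apply the same map to the $N$-particle ensemble, which in the bulk lives on $\R/N\Z$.
The relative entropy of the image is
\[
\EE\Bigl[H_N(x+v)-H_N(x)-\sum_j\log(1+\partial_jv_j)\Bigr].
\]
The first-order terms cancel by integration by parts. Moreover,
$|v_i-v_j|\le C\min(1,|x_i-x_j|_N/L)$. Put $\Lambda=\{i:|x_i-o|_N\le2L\}$. By Taylor's formula, the
entropy is at most
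\[
C\,\EE\Bigl[\sum_{i\in\Lambda}\sum_j(|x_j-x_i|_N+L)^{-2}+U_N''\,\#\Lambda\Bigr].
\]
In the bulk, this expectation equals $4L\,\EE_NQ_L$. At the edge, $\#\Lambda\le9L^2Q_L$, each inner sum
is at most $9Q_L$, and $U_N''\to0$. Relative entropy is jointly lower semicontinuous. So Lemma
\ref{tail} gives $\Ent_\mu(\nu)\le CL^{1/2}$ in the bulk and $\Ent_\mu(\nu)\le CL$ at the edge.

\emph{Distance.} In both cases $\EE\sum_jv_j^2<\infty$, so $\W(\mu,\nu)<\infty$.

In the bulk, write the Legendre transform of $s^2/2+\psi(s)$ as $t^2/2+\tilde\psi(t)$. Then
$\tilde\psi$ has compact support, and $\frac12(s-t)^2\ge-\psi(s)-\tilde\psi(t)$, with equality for
$t=s+h(s)$. Summing over a matching and integrating, we see that our coupling is optimal. Hence
$\W(\mu,\nu)^2=\int h^2ds=cL$ with $c>0$.

At the edge, Lemma \ref{match} and Jensen's inequality give $\W(\mu,\nu)^2\ge\sum_j(\EE v_j)^2$. Since
$x_j/j^{2/3}$ converges, there is $c>0$ such that $\EE v_j\ge\frac12$ for all $j\le cL^{3/2}$, once $L$
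is large. Hence $\W(\mu,\nu)^2\ge cL^{3/2}/4$.

In both cases \eqref{tal} fails for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B(a), $\T_t$ is the heat flow on absolutely continuous measures. The theorem now follows
from Theorem \ref{main}, Proposition \ref{lc}, Corollary \ref{dense} and Proposition \ref{sharp}.
\end{proof}

\subsection{Weak limits}
\begin{proof}[Proof of Proposition \ref{counter}]
Let $x_0$ have the standard Gaussian density $g$. Let the gaps $x_{j+1}-x_j$, $j\in\Z$, be independent
standard exponential variables, independent of $x_0$. Let $\mu^N$ be the law of
$\sum_{|j|\le N}\delta_{x_j}$. The ordered points have a log-concave law, so $\mu^N$ is
$\RCD(0,\infty)$ by (F2). The limit $\mu$ is the law of a Poisson process with one independent Gaussian
point added. By Mecke's formula, its density with respect to the Poisson measure is
$F(\gamma)=\sum_{x\in\gamma}g(x)$.

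Let $L\ge3$, $\delta=1/L$ and $0<\varepsilon<\delta$. Let $\eta$ be a Poisson process outside
$[-3L,3L]$, conditioned on $F(\eta)\le\varepsilon$. Let $\xi,\xi'$ be uniform on $[0,\varepsilon]$, and
let $\eta,\xi,\xi'$ be independent. For $|s|\le\delta$, let $\nu_s$ be the law of $\eta$ together with
the two points $-L+s+\xi$ and $L+s+\xi'$. Then
\[
\Ent_\mu(\nu_s)=\mathrm{const}-\int\log F\,d\nu_s<\infty .
\]

Consider a coupling of $\nu_{-\delta}$ and $\nu_\delta$. A matching which does not pair the two
distinguished points in order costs at least $L^2$, which is more than the cost of pairing them. By
Jensen's inequality, the coupling therefore costs at least $8\delta^2$. Equality holds only if both
points move by exactly $2\delta$ and $\eta$ stays fixed. So $\W(\nu_{-\delta},\nu_\delta)^2=8\delta^2$,
and $\nu_0$ is the only midpoint. Thus $\CD(K,\infty)$ would give
\[
\Ent_\mu(\nu_0)-\tfrac12\Ent_\mu(\nu_{-\delta})-\tfrac12\Ent_\mu(\nu_\delta)\le-K/L^2 .
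\]
As $\varepsilon\to0$, the left side tends to
\[
\log\frac{g(L-\delta)+g(L+\delta)}{2g(L)}=\log\cosh1-\frac1{2L^2}.
\]
This is a contradiction for large $L$.
\end{proof}

\end{document}
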